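\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\gF}{\mathfrak F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Limit laws for related words]{Gaussian and non-Gaussian limit laws for the optimal alignment score of related random words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that two random words are related by independent substitutions,
insertions and deletions. We find the limit law of the length of their longest
common subsequence, and of their edit distance, provided that the words are
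asymptotically more similar than independent ones. If the ancestral length is
prescribed, the variance is linear and the limit is normal. If both words are
cut at the same length, and insertions and deletions occur at equal positive
rates, the variance is again linear but the limit is not normal.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $X_1\ldots X_n$ and $Y_1\ldots Y_n$ are random words over a finite
alphabet, and let $\Lambda_n$ be their optimal alignment score. The basic example
is the length of a longest common subsequence (LCS); the edit distance is another,
up to an affine change. In the usual models superadditivity shows that
$\Lambda_n/n$ tends to a constant. Any statistical use of the score requires
answers to two further questions: how large are the fluctuations of $\Lambda_n$,
and are they asymptotically normal?

For independent words these questions go back to the 1975 article of Chv\'atal and
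Sankoff \cite{CS}. Steele \cite{St} bounded the variance of the LCS by a multiple
of $n$, and the simulations of Waterman \cite{W} suggested that this is the true
order. Waterman's conjecture has been confirmed for particular letter
distributions, see e.g. \cite{LM}. Houdr\'e and I\c{s}lak \cite{HI} derive a
central limit theorem from a lower bound on the variance; see \cite{GHI} for other
scores. Alexander \cite{A} showed that the mean is within $O(\sqrt{n\log n})$ of
its linear asymptote.

The words that one aligns in applications are often not independent, since they
descend from a common ancestor. Hwa and L\"assig \cite{HL} argued, on physical
grounds, that in a phase of high similarity the optimal alignment is localized near
the true one. Lember, Matzinger and Vollmer \cite{LMV} introduced a rigorous model
with mutations and deletions. Under an explicit entropy inequality they proved that
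the extremal optimal alignments are within $O(\log n)$ of each other, apart from a
terminal segment when the lengths of the words are fixed. They also conjectured
that the longest stretch on which the optimal alignment is not unique is
logarithmic. Ganesh and Sy \cite{GS} obtained logarithmic localization for the edit
distance at small mutation rates. Less is known about the fluctuations of the
score. For pairwise Markov chains, the lower bound on the variance in \cite{LMSZ}
depends on a hypothesis that is supported there by simulations. We know of no limit
law for the score of related words.

In this article we obtain such laws, see Theorem \ref{main} below. Apart from
non-degeneracy and equality of the two letter distributions, we assume only that
the limiting score per letter exceeds that of independent words (hypothesis H2)).
We show that: 1) all optimal alignments share an aligned pair in every stretch of
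logarithmic length, which gives the conjecture of \cite{LMV} for a prescribed
ancestral length; 2) for a prescribed ancestral length the score has linear
variance and satisfies the invariance principle; 3) for two words of the same
length $n$, with insertions and deletions at equal positive rates, the score has
linear variance and a \emph{non-Gaussian} limit, of the form $U-\tau|U'|$ with
$(U,U')$ Gaussian and $\tau>0$. In the last case the mean falls short of its linear
asymptote by a positive multiple of $\sqrt n$. Independent words do not satisfy
H2), and nothing is claimed about them.

Section \ref{appl} contains two applications, to the model of \cite{LMV} and to the
edit distance. As an instance, take two independent copies of a uniform binary
sequence sent through a deletion channel, with any deletion probability in
$(0,0.17]$, and keep the first $n$ bits of each. Both words are uniformly
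distributed, yet their LCS is not asymptotically normal.

We end with an outline of the proof. A coarse-graining argument of the type used in
\cite{A,HM} shows that long excursions from the true alignment are exponentially
unlikely. We need this estimate to survive the insertion of identical random blocks
into both words. Such a block usually forces all optimal alignments through one
point, so the increments of the score forget the past exponentially fast. This
yields a corrector, and Gordin's martingale approximation \cite{G} applies. The
passage from localization to decay of correlations and then to Gaussian
fluctuations is familiar from disordered pinning models, see \cite{GT}. The
non-Gaussian term comes from the ends of the words. Words of equal length cover
ancestral segments whose lengths differ by order $\sqrt n$, and we compute what the
unmatched surplus is worth.

\section{Preliminaries and statement of the main result}

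\subsection{Notation}
Let $\cA$ be a finite alphabet with at least two letters, and let $*$ be an extra
symbol, the \emph{blank}. Fix a symmetric function $s:(\cA\cup\{*\})^2\to[0,1]$
such that $s(*,\cdot)=0$, and $s(a,a)=1>s(a,b)$ for distinct $a,b\in\cA$. Put
$\bar s:=\max_{a\ne b}s(a,b)$. An \emph{alignment} of words $x,y$ is a set of pairs
$(i_k,j_k)$ that increase strictly in both coordinates. We let
$$
L(x,y):=\max\sum_k s(x_{i_k},y_{j_k}),
$$
the maximum being over all alignments. Erasing blanks does not affect $L$. For
$\bar s=0$ we get the length of the LCS. The following properties are immediate:
\begin{itemize}
\item[L1)] $L(xx',yy')\ge L(x,y)+L(x',y')$,
\item[L2)] inserting a symbol into one word increases $L$ by an amount in $[0,1]$,
\item[L3)] $L(xa,yb)\le L(x,y)+1$ for any symbols $a,b$.
\end{itemize}
For L3), note that at most one pair of an alignment can involve the last symbols.

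Let $\{(\xi_t,\eta_t),\,t\in\bbZ\}$ be i.i.d. pairs of symbols with law $\mu$. We
call them \emph{columns}; they record the true alignment of the two words. A column
$(a,b)$ with $a\ne b$ in $\cA$ is a substitution, $(a,*)$ is a deletion and $(*,b)$
is an insertion. We write $\xi_I$ for the subword with indices in an interval $I$,
and
$$
L_{a,b}:=L(\xi_{(a,b]},\eta_{(a,b]}),\qquad L_n:=L_{0,n}.
$$
Let $N_n$, $N_n'$ be the numbers of letters in $\xi_{(0,n]}$, $\eta_{(0,n]}$. Set
$\alpha:=\bbP[\xi_0\ne*]$, $\alpha':=\bbP[\eta_0\ne*]$, and let $\delta$ be the
probability that a column has exactly one blank. Erasing the blanks from
$\xi_1\xi_2\ldots$ and $\eta_1\eta_2\ldots$ gives the observed sequences
$X_1X_2\ldots$ and $Y_1Y_2\ldots$, and we define
$$
\Lambda_n:=L(X_1\ldots X_n,Y_1\ldots Y_n).
$$
The mean score of independent words is
$\Gamma(k,m):=\bbE L(\xi_{(0,k]},\eta_{(k,k+m]})$. By L1) the function $\Gamma$ is
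superadditive, and the limits
$$
\ga:=\lim_{n\to\infty}\frac{\bbE L_n}{n},\qquad
\ga_0:=\lim_{n\to\infty}\frac{\Gamma(n,n)}{n}
$$
exist and equal the corresponding suprema.

A \emph{path} is a finite sequence in $\bbZ^2$ with steps $(1,0)$, $(0,1)$,
$(1,1)$. The diagonal step that ends at $(i,j)$ earns $s(\xi_i,\eta_j)$, and the
other steps earn nothing. The largest score of a path from $(a,a')$ to $(b,b')$ is
$L(\xi_{(a,b]},\eta_{(a',b']})$. Every optimal alignment is the set of diagonal
steps of an optimal path, and subpaths of optimal paths are optimal. The
\emph{offset} of $(i,j)$ is $j-i$; it changes by at most one in each step.

The \emph{loss} of a step is the increment of $(i+j)/2$ minus what the step earns.
It vanishes for diagonal steps that pair equal letters, which we call \emph{exact}.
For all other steps it is at least $\vartheta:=\min\{1/2,1-\bar s\}$. Hence a path
with at least $n$ steps and total loss at most $K$ contains at least
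\begin{equation}\label{run}
\frac{n-K/\vartheta}{1+K/\vartheta}
\end{equation}
consecutive exact steps.

We use McDiarmid's inequality \cite{M} in the following form. If $\Theta$ depends
on at most $n$ independent columns, and altering one of them changes it by at most
$2$, then
\begin{equation}\label{mcd}
\bbP[\pm(\Theta-\bbE\Theta)\ge u]\le e^{-u^2/(2n)},\qquad u\ge0 .
\end{equation}
By L2) this applies to $L_{a,b}$, and to sums of scores in which each $\xi_t$ and
each $\eta_t$ is used at most once. The letters $C,c$ denote positive constants
whose values may change from line to line.

\subsection{Hypotheses and the main theorem}
We assume throughout that:
\begin{itemize}
\item[H0)] $\bbP[\xi_0\ne\eta_0]>0$, and $\mu(a,a)>0$ for each $a\in\cA$,
\item[H1)] the law of $\xi_0$ given $\xi_0\ne*$ and the law of $\eta_0$ given
$\eta_0\ne*$ coincide. We denote this law by $p$ and put $\bar p:=\max_ap(a)<1$,
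\item[H2)] $\ga>\ga_0$.
\end{itemize}

\noindent{\bf Remark 1.} One always has $\ga\ge\ga_0$. Indeed, aligning each block
$\xi_{(ik,(i+1)k]}$ with the independent block $\eta_{((i+1)k,(i+2)k]}$ gives
$\bbE L_{mk}\ge(m-1)\Gamma(k,k)$. If $\ga=\ga_0$, the same construction with
$1\ll k\ll n$ produces alignments that ignore the true one and are still optimal up
to $o(n)$. So H2) says just that the relation between the words is visible in the
score at the leading order. We do not prove that it holds for arbitrarily weak
correlation. Explicit sufficient conditions are given in Section \ref{appl}.

\smallskip
The value of one surplus column will turn out to be
\begin{equation}\label{kappa}
\kappa:=\sup_{k\ge0,\ d\ge1}\frac{\Gamma(k,k+d)-\ga k}{d}.
\end{equation}

\begin{thm}\label{main}
Suppose that H0)--H2) hold. Then:
\begin{enumerate}
\item[1)] (localization) for each $q>0$ there is $C$ such that, for $n\ge2$, the
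following has probability at least $1-n^{-q}$. Every interval of length at least
$C\log n$ in $(0,n]$ contains some $t$ for which $(t,t)$ belongs to all optimal
alignments of $\xi_{(0,n]}$ and $\eta_{(0,n]}$.

\item[2)] (the central limit theorem) for $\lambda\in[0,1/2]$ put
$$
S_n:=L_n-\lambda(N_n+N_n'),\qquad v:=\ga-\lambda(\alpha+\alpha').
$$
There exist $c_0\ge0$ and $\sigma>0$ such that
$$
\bbE S_n=vn-c_0+O(e^{-cn}),\qquad \lim_{n\to\infty}\frac{\Var S_n}{n}=\sigma^2 ,
$$
and the processes $(S_{\lfloor nt\rfloor}-vnt)/(\sigma\sqrt n)$ converge in law to a
standard Brownian motion.

\item[3)] (the non-central limit theorem) if $\alpha=\alpha'$ and $\delta>0$, then
$0\le\kappa\le\ga_0/2$ and
\begin{equation}\label{limit}
\frac{\Lambda_n-\ga n/\alpha}{\sqrt n}\Longrightarrow U-\tau|U'|,
\qquad \tau:=\frac{(\ga-2\kappa)\sqrt\delta}{2\alpha^{3/2}}>0,
\end{equation}
together with all moments. Here $(U,U')$ is a centered Gaussian vector and
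$\bbE U'^2=1$. The limit has a strictly negative third cumulant, so it is not normal.
If $\mu$ is symmetric, then $U$ and $U'$ are independent.
\end{enumerate}
\end{thm}

\noindent{\bf Remark 2.} Since $U$ and $|U'|$ are uncorrelated, part 3) gives
$$
\bbE\Lambda_n=\frac{\ga n}{\alpha}-\tau\sqrt{\frac{2n}{\pi}}+o(\sqrt n),\qquad
\frac{\Var\Lambda_n}{n}\to\bbE U^2+\tau^2\Big(1-\frac2\pi\Big)>0 .
$$
If there are no blanks, then $\Lambda_n=L_n$ and part 2) applies instead.

\smallskip
Parts 1) and 2) are proved in Section \ref{sec4}, and part 3) in Section \ref{sec5}.

\section{Consequences of hypotheses H0)--H2)}

\subsection{Excursions from the diagonal}
Let $\mu_=$ be the law of $(a,a)$, where $a$ has law $p$. For $\cM\subset\bbZ$, let
$\bbP^\cM$ be the measure under which the columns are independent, with law $\mu_=$
on $\cM$ and law $\mu$ elsewhere. Thus $\bbP^\emptyset=\bbP$. For $b,b'\ge a$ put
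$$
\Gamma^\cM(a;b,b'):=\bbE^\cM L(\xi_{(a,b]},\tilde\eta_{(a,b']}),
$$
where $\tilde\eta$ is taken from an independent copy of the columns. Let
$F_K(a;b,b')$ be the largest score of a path in $[a,b]\times[a,b']$, with arbitrary
endpoints, all of whose points satisfy $|j-i|\ge K$. It is $0$ if no such path
exists.

\begin{lemma}\label{far}
For each $\eps>0$ there exist $K\ge1$ and $C,c>0$ such that, for all $\cM$ and all
$b,b'\ge a$, with $n:=b+b'-2a$,
$$
\bbP^\cM\big[F_K(a;b,b')>\Gamma^\cM(a;b,b')+\eps n\big]\le Ce^{-cn}.
$$
\end{lemma}

The proof is given in Appendix \ref{app}. Given $K$, we call an interval $(a,b]$
\emph{bad} if
$$
F_K(a;b,b)\ge L_{a,b}-2K .
$$
This event depends only on the columns in $(a,b]$.

Let $G(k,m)$ be the mean score of two independent words of lengths $k$ and $m$ with
i.i.d. letters of law $p$, and let
$$
\ga_*:=\lim_n\frac{G(n,n)}{n}=\sup_n\frac{G(n,n)}{n}.
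$$
We have $\ga_*<1$. Indeed, the score of two words of length $n$ is at most $\bar sn$
plus $1-\bar s$ times their LCS. The latter is at least $k$ with probability at most
$\binom nk^2\bar p^{\,k}$, which is exponentially small when $k/n$ is close to $1$.

\begin{lemma}\label{bad}
There exist $K,R_0,C,c$ such that, whenever $\cM$ is a union of intervals of length
at least $R_0$,
$$
\bbP^\cM\big[(a,b]\text{ is bad}\big]\le Ce^{-c(b-a)},\qquad a<b .
$$
\end{lemma}

\begin{proof}
Let $n:=b-a$, $h:=|\cM\cap(a,b]|$ and $m:=n-h$. By H1), given the positions of the
blanks, the letters of either word are i.i.d. with law $p$. Therefore
$$
\Gamma^\cM(a;b,b)=\bbE\, G(h+B,h+B'),
$$
where $B,B'$ are independent binomial variables with parameters $(m,\alpha)$ and
$(m,\alpha')$. By L3) this is at most $h+\Gamma(m,m)\le h+\ga_0m$. By L2) it is also
at most $G(n,n)\le\ga_*h+m$. Average these two bounds with weights $1-\theta$ and
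$\theta$, where $\theta:=(\ga-\ga_0)/2$. With $\eps:=\theta(1-\ga_*)/10$ we get
\begin{equation}\label{up}
\Gamma^\cM(a;b,b)\le h+\ga m-\theta(1-\ga_*)h-\theta m\le h+\ga m-10\eps n .
\end{equation}

Choose $C_1\ge1$ so that $\bbE L_k\ge(\ga-\eps)k-C_1$ for all $k$, and put
$R_0:=C_1/\eps$. The set $(a,b]\setminus\cM$ consists of at most $n/R_0+2$
intervals, and each column in $\cM$ scores $1$. So L1) gives
\begin{equation}\label{low}
\bbE^\cM L_{a,b}\ge h+\ga m-2\eps n-2C_1 .
\end{equation}
Take $K$ from Lemma \ref{far} for this $\eps$. By that lemma and \eqref{mcd},
outside an event of probability $Ce^{-cn}$ we have
$$
F_K(a;b,b)\le\Gamma^\cM(a;b,b)+2\eps n,\qquad L_{a,b}\ge\bbE^\cM L_{a,b}-\eps n .
$$
Then \eqref{up} and \eqref{low} yield $L_{a,b}-F_K(a;b,b)\ge5\eps n-2C_1$, which
exceeds $2K$ for large $n$.
\end{proof}

For the rest of this section $K$ is the number given by Lemma \ref{bad}.

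\subsection{Pivots}
Let $r$ be a large integer and $R:=10r$. We say that a word of length $R$ is
\emph{repetitive} if the same $\lceil\sqrt r\rceil$ consecutive letters occur in it
at two different positions.

\begin{lemma}\label{funnel}
The following holds if $r$ is large enough. Suppose that
$\xi_{(0,R]}=\eta_{(0,R]}$ is a non-repetitive word without blanks, and that no bad
interval of length at least $r$ meets $(0,R]$. Then, for $a\le0$ and $b\ge R$, every
optimal path from $(a,a)$ to $(b,b)$ contains the diagonal step that ends at
$(5r,5r)$.
\end{lemma}

\begin{proof}
Fix an optimal path. We claim that for each $x\in\{2r,4r,7r,9r\}$ it has a point
$(i,j)$ with
\begin{equation}\label{near}
x-r<i\le x,\qquad |j-i|\le K .
\end{equation}
Take a point of the path with first coordinate $x$. If its offset is at most $K$ in
absolute value, we are done. Otherwise it lies on a subpath, from $u=(u_1,u_2)$ to
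$w=(w_1,w_2)$ say, on which $|j-i|\ge K$, with equality at both ends. Put
$a':=\min\{u_1,u_2\}$ and $b':=\max\{w_1,w_2\}$. The subpath is optimal, so by L2)
its score is at least $L_{a',b'}-2K$. Hence $(a',b']$ is bad. This interval contains
$x$ or $x+1$, so $b'-a'<r$, and $u$ satisfies \eqref{near}.

Now let $u,w$ be points satisfying \eqref{near} for $x=2r$ and $x=4r$. If $r>2K$,
they lie in $(0,5r)^2$, and they can be joined by a path that moves to the main
diagonal in at most $K$ horizontal or vertical steps, follows it, and leaves it in
at most $K$ such steps. That path has loss at most $K$, and so does the optimal one.
The optimal subpath from $u$ to $w$ has at least $r$ steps. By \eqref{run} it
contains $\lceil\sqrt r\rceil$ consecutive exact steps when $r$ is large. As the
word is not repetitive, these steps lie on the main diagonal.

Thus the path visits some $(t_1,t_1)$ with $0<t_1<5r$. Using $x=7r$ and $x=9r$ we
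find in the same way that it visits some $(t_2,t_2)$ with $5r<t_2<R$. Between these
points the main diagonal has zero loss. So the optimal path has zero loss there, and
it makes only diagonal steps.
\end{proof}

We call $t\in\bbZ$ a \emph{pivot} if, for all $a\le t-R$ and $b\ge t+R$, every
optimal path from $(a,a)$ to $(b,b)$ contains the diagonal step that ends at
$(t,t)$.

\begin{prop}\label{pivot}
If $r$ is large enough, then there exist $C,c>0$ such that
$$
\bbP\big[(a,a+n]\text{ contains no pivot}\big]\le Ce^{-cn},\qquad a\in\bbZ,\ n\ge1 .
$$
\end{prop}

\begin{proof}
Divide $\bbZ$ into \emph{windows} $(kR,(k+1)R]$, $k\in\bbZ$. By H0),
$\mu\ge\rho_1\mu_=$ for some $\rho_1\in(0,1)$. Take $r$ so large that $R\ge R_0$ and
$\rho:=\rho_1^R\le1/2$. Then
$$
\mu^{\otimes R}=\rho\,\mu_=^{\otimes R}+(1-\rho)\nu,
$$
where $\nu\le2\mu^{\otimes R}$ is a probability measure. We may therefore generate
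the columns as follows. Each window is \emph{marked} with probability $\rho$,
independently of the others. Given the marks, the windows are filled independently,
with law $\mu_=^{\otimes R}$ if marked and $\nu$ if not. Denote the conditional law
given the marks by $\bbP'$, and the union of the marked windows by $\cM$. If an event
$E$ depends on $j$ windows, then $\bbP'[E]\le2^j\bbP^\cM[E]$.

Call an interval an \emph{obstacle} if it is bad and has length at least $r$, or if
it is a marked window that carries a repetitive word. By Lemma \ref{funnel}, the
center of a marked window that meets no obstacle is a pivot.

Let $j(I)$ be the number of windows that an interval $I$ meets. A marked window is
repetitive with probability at most $R^2\bar p^{\sqrt r}$, as one sees by revealing
its letters from left to right. Hence, by Lemma \ref{bad}, for every window $W$,
\begin{multline}\label{small}
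\sum_{I:\,I\cap W\ne\emptyset}16^{j(I)}\,\bbP'[I\text{ is an obstacle}]\\
\le16R^2\bar p^{\sqrt r}+C\sum_{m\ge r}(m+R)\,32^{m/R+2}e^{-cm}.
\end{multline}
The constants $C,c$ here depend neither on $r$ nor on the marks. So we can fix $r$
for which the right hand side is at most $1$.

Let $\mathcal T$ be a set of $k$ marked windows, and suppose that each of them meets
an obstacle. Choose a minimal family of obstacles that meets all members of
$\mathcal T$, and order it from left to right. By minimality, two members whose
numbers differ by at least two meet no common window. Either the even or the odd
members meet at least $k/2$ windows of $\mathcal T$. Thus there is a family of
obstacles, no two of which meet a common window, such that each of them meets a
member of $\mathcal T$ and $\sum j(I)\ge k/2$.

For a fixed family of intervals of this kind, the events that they are obstacles are
independent under $\bbP'$. Assign to each interval the first member of $\mathcal T$
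that it meets; this assignment is injective. Summing over the families and using
\eqref{small}, we bound the $\bbP'$-probability that all members of $\mathcal T$ meet
obstacles by
$$
16^{-k/2}\prod_{W\in\mathcal T}\Big(1+\sum_{I:\,I\cap W\ne\emptyset}
16^{j(I)}\,\bbP'[I\text{ is an obstacle}]\Big)\le2^{-k}.
$$
The interval $(a,a+n]$ contains $N\ge n/R-2$ windows. Let $\mathcal T$ consist of the
marked ones, and average over the marks. The probability that there is no pivot is
at most $(1-\rho/2)^N$.
\end{proof}

From now on $r$ and $R$ are fixed.

\section{Proofs of parts 1) and 2) of Theorem \ref{main}}\label{sec4}

\subsection{Proof of part 1)}
If $t$ is a pivot and $R\le t\le n-R$, then $(t,t)$ belongs to every optimal
alignment of $\xi_{(0,n]}$ and $\eta_{(0,n]}$. An interval of length
$\lceil C\log n\rceil$ in $(0,n]$ retains all but at most $2R$ of its points after
intersection with $[R,n-R]$. The assertion follows from Proposition \ref{pivot} and a
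union bound over at most $n$ intervals, provided that $C$ is large. \qed

\subsection{The stationary increments and the corrector}
For $a<t$ define $\beta_{a,t}:=L_{a,t}-L_{a,t-1}$. By L2) and L3) it lies in $[0,1]$.
Let $z$ be the first pivot in $[a+R,\infty)$, and put $\zeta_a:=z+R-a$. By
Proposition \ref{pivot},
\begin{equation}\label{zeta}
\bbP[\zeta_a\ge n]\le Ce^{-cn}.
\end{equation}
If $a'\le a$ and $t>a+\zeta_a$, then the optimal paths from $(a',a')$ to $(t,t)$ and
to $(t-1,t-1)$ pass through $(z,z)$. Hence $\beta_{a',t}=\beta_{z,t}$. It follows
that $\beta_t:=\lim_{a\to-\infty}\beta_{a,t}$ exists almost surely, and that
\begin{equation}\label{forget}
\beta_{a',t}=\beta_t\quad\text{for all }a'\le a,\ t>a+\zeta_a .
\end{equation}
The variable $\beta_t$ is a fixed function of the columns numbered $t,t-1,\ldots$. So
the sequence is stationary, ergodic, and adapted to
$\gF_t:=\sigma(\xi_u,\eta_u;\,u\le t)$.

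Summing \eqref{forget} over $t$ we get
\begin{equation}\label{add}
\Big|L_n-\sum_{t=1}^n\beta_t\Big|\le\zeta_0,\qquad
L_b-L_a\le L_{a,b}+\zeta_a\quad(0\le a\le b).
\end{equation}
We also get $|\bbE\beta_{0,t}-\bbE\beta_0|\le Ce^{-ct}$. Therefore $\bbE\beta_0=\ga$
and, for some constants $c_0\ge0$ and $C_0$,
\begin{equation}\label{mean}
\bbE L_n=\ga n-c_0+O(e^{-cn}),\qquad 0\le\ga n-\bbE L_n\le C_0 .
\end{equation}

Consider the three-dimensional vectors
\begin{align*}
\Psi_t&:=\big(\beta_t-\ga,\ 1_{[\xi_t\ne*]}-\alpha,\ 1_{[\eta_t\ne*]}-\alpha'\big),\\
V_n&:=\big(L_n-\ga n,\ N_n-\alpha n,\ N_n'-\alpha'n\big).
\end{align*}

\begin{prop}\label{ip}
The processes $V_{\lfloor nt\rfloor}/\sqrt n$ converge in law to a Brownian motion
with some covariance matrix $Q$, and $\sup_n\bbE|V_n/\sqrt n|^q<\infty$ for each
$q\ge1$.
\end{prop}

\begin{proof}
For $k\ge1$ the variable $\beta_{0,k}$ is independent of $\gF_0$. Hence, by
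\eqref{zeta} and \eqref{forget},
$$
\big\|\bbE[\Psi_k|\gF_0]\big\|_{L^q}\le2\|\beta_k-\beta_{0,k}\|_{L^q}\le Ce^{-ck/q}.
$$
So the \emph{corrector}
$$
\chi_t:=\sum_{k\ge1}\bbE[\Psi_{t+k}|\gF_t]
$$
is well defined, stationary, and has all moments. Since
$\bbE[\Psi_t+\chi_t|\gF_{t-1}]=\chi_{t-1}$, the vectors
$\Psi_t+\chi_t-\chi_{t-1}$ form a stationary ergodic sequence of martingale
differences. Denote their partial sums by $M_n$. By \eqref{add},
$$
|V_n-M_n|\le\zeta_0+|\chi_0|+|\chi_n| .
$$
The right hand side is bounded in each $L^q$, and its maximum over the first $n$
indices is $o(\sqrt n)$ in probability. A square integrable martingale with
stationary ergodic differences satisfies the invariance principle, with $Q$ equal to
the covariance of one difference; see \cite[Theorem 18.3]{B}, and
\cite[Theorem 7.1.4]{EK} for vectors. The moment bound follows from Burkholder's
inequality.
\end{proof}

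\subsection{Proof of part 2)}
In view of \eqref{mean} and Proposition \ref{ip}, only the inequality $\sigma>0$
remains to be shown.

\begin{lemma}\label{strict}
We have $v<1-2\lambda$ for every $\lambda\in[0,1/2]$.
\end{lemma}

\begin{proof}
Both sides are affine in $\lambda$. The cases $\lambda=0$ and $\lambda=1/2$ both
follow from $\ga<(\alpha+\alpha')/2$, so it is enough to prove this. By L2),
$$
D_n:=\tfrac12(N_n+N_n')-L_n\ge\tfrac12|N_n-N_n'| .
$$
If $\ga\ge(\alpha+\alpha')/2$, then $\bbE D_n\le C_0$ for all $n$, by \eqref{mean}.
When $\delta>0$ this is impossible, because $N_n-N_n'$ is then a random walk with
steps that are not identically zero.

Suppose that $\delta=0$, and erase the columns $(*,*)$. Given $N_n$, the remaining
columns are i.i.d., and $D_n$ is the loss of an optimal path for the resulting words.
By Markov's inequality and \eqref{run}, for large $n$ this path contains at least
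$cn$ consecutive exact steps with probability at least $1/3$. On the other hand, the
$l$ diagonal steps that follow a given point $(i,j)$ are all exact with probability
at most $\varpi^{\,l}$, for some $\varpi<1$. For $i=j$ this follows from H0). For
$i\ne j$ each step involves a column that the earlier steps do not, and the bound
$\bar p^{\,l}$ holds. There are at most $n^2$ starting points, so we reach a
contradiction.
\end{proof}

We now use a block argument in the spirit of Wehr and Aizenman \cite{WA}. By Lemma
\ref{strict} we can fix $l$ with $(1-2\lambda-v)l\ge2C_0+1$. For
$0\le k<\lfloor n/l\rfloor$ let $E_k$ be the event that each column in
$(kl,(k+1)l]$ consists of two equal letters. These events are independent and have a
common probability $q_0\in(0,1)$. By L1) and \eqref{mean},
$$
\bbE[S_n|E_k]\ge v(n-l)-2C_0+(1-2\lambda)l\ge vn+1\ge\bbE S_n+1 .
$$
Thus the covariance of $S_n$ and $1_{E_k}$ is at least $q_0$. The variables
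$(1_{E_k}-q_0)/\sqrt{q_0(1-q_0)}$ are orthonormal, and Bessel's inequality gives
$\Var S_n\ge q_0\lfloor n/l\rfloor$. Hence $\sigma^2\ge q_0/l>0$. \qed

\section{Proof of part 3) of Theorem \ref{main}}\label{sec5}

In this section $\alpha=\alpha'$ and $\delta>0$. By H1) the symbols $\xi_0$ and
$\eta_0$ then have the same law, so $\Gamma$ is symmetric.

\subsection{The value of a surplus}
Taking $k=0$ in \eqref{kappa} shows that $\kappa\ge0$. By symmetry and
superadditivity,
$$
2\Gamma(k,k+d)\le\Gamma(2k+d,2k+d)\le\ga_0(2k+d).
$$
Together with H2) this gives
\begin{equation}\label{kap}
0\le\kappa\le\ga_0/2<\ga/2 .
\end{equation}
The gain from $d$ additional columns of one word is
$$
\Delta(t,d):=L(\xi_{(0,t]},\eta_{(0,t+d]})-L_t\in[0,d].
$$

\begin{prop}\label{surplus}
For each $\eps>0$ there exist $C,c>0$ such that
$$
\bbP\big[|\Delta(t,d)-\kappa d|>\eps d\big]\le Ce^{-cd},\qquad d\ge1,\ t\ge Cd .
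$$
The same holds with $\xi$ and $\eta$ interchanged.
\end{prop}

\begin{proof}
The last statement follows from the first, since interchanging the words affects
neither the hypotheses nor $\kappa$. We may assume that $\eps<1$ and that $d$ is
large. It suffices to prove the bound with a fixed multiple of $\eps$ in place of
$\eps$.

\emph{The upper bound.} For $m\ge0$ we have both
$\Gamma(m,m+d)\le\ga m+\kappa d$ and $\Gamma(m,m+d)\le\ga_0(m+d)$. Average these with
weights $1-\eps$ and $\eps$. Putting $\eps_1:=\eps(\ga-\ga_0)/4$, we obtain
\begin{equation}\label{avg}
\Gamma(m,m+d)\le(\ga-4\eps_1)m+(\kappa+\eps)d .
\end{equation}
Let $K'$ be given by Lemma \ref{far} for $\eps_1$, and let $d>K'$. An optimal path
from $(0,0)$ to $(t,t+d)$ has a last point of offset $K'$, say $(a,a+K')$ with
$0\le a\le t$. After that point its offset stays above $K'$. By L2) its score is at
most $L_a+K'+F_{K'}(a;t,t+d)$, while $L_t\ge L_a+L_{a,t}$. Hence
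$$
\Delta(t,d)\le K'+\max_{0\le m\le t}\big\{F_{K'}(t-m;t,t+d)-L_{t-m,t}\big\}.
$$
For a given $m$, Lemma \ref{far}, \eqref{mcd} and \eqref{mean} show that, outside an
event of probability $Ce^{-c(m+d)}$,
\begin{align*}
F_{K'}(t-m;t,t+d)&\le\Gamma(m,m+d)+\eps_1(2m+d),\\
L_{t-m,t}&\ge\ga m-C_0-\eps_1(m+d).
\end{align*}
Sum these probabilities over $m$ and use \eqref{avg}. With probability at least
$1-Ce^{-cd}$ we get
$$
\Delta(t,d)\le K'+C_0+(\kappa+\eps+2\eps_1)d\le(\kappa+3\eps)d .
$$

\emph{The lower bound.} Choose $k\ge0$ and $l\ge1$ with
$\Gamma(k,k+l)-\ga k\ge(\kappa-\eps)l$. Put $J:=\lfloor d/l\rfloor$ and $a:=t-Jk$.
Then $a\ge0$ if $t\ge kd$. By L1) and L2),
$L(\xi_{(0,t]},\eta_{(0,t+d]})\ge L_a+\Theta$, where
$$
\Theta:=\sum_{i=0}^{J-1}
L\big(\xi_{(a+ik,\,a+(i+1)k]},\ \eta_{(a+i(k+l),\,a+(i+1)(k+l)]}\big).
$$
For $i\ge k$ the two intervals in the $i$-th term are disjoint, so this term has mean
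$\Gamma(k,k+l)\le k$. Hence $\bbE\Theta\ge J\Gamma(k,k+l)-k^2$. By \eqref{add},
$$
\Delta(t,d)\ge\Theta-L_{a,t}-\zeta_a .
$$
The variables $\Theta$ and $L_{a,t}$ depend on at most $(k+1)d$ columns. By
\eqref{mcd} and \eqref{zeta}, with probability at least $1-Ce^{-cd}$ we have
$\Theta\ge\bbE\Theta-\eps d$, $L_{a,t}\le\ga Jk+\eps d$ and $\zeta_a\le\eps d$. On
this event
$$
\Delta(t,d)\ge(\kappa-\eps)Jl-k^2-3\eps d\ge(\kappa-5\eps)d
$$
for large $d$.
\end{proof}

\subsection{Identification of the limit}
Let $T_n:=\min\{t:N_t=n\}$ and $T_n':=\min\{t:N_t'=n\}$. Then
$$
\Lambda_n=L(\xi_{(0,T_n]},\eta_{(0,T_n']}).
$$
Put $t_n:=\lfloor n/\alpha\rfloor$. Each of $T_n$, $T_n'$ is a sum of $n$ i.i.d.
geometric variables with mean $1/\alpha$. So $(T_n-t_n)/\sqrt n$ and
$(T_n'-t_n)/\sqrt n$ are bounded in every $L^q$. Below, $o_P(\sqrt n)$ stands for a
term that tends to zero in probability after division by $\sqrt n$.

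Apply Proposition \ref{surplus} to all pairs $(t,d)$ with $t_n/2\le t\le2t_n$ and
$n^{1/4}\le d\le n^{2/3}$. The total probability of the exceptional events tends to
zero. For $d<n^{1/4}$ we have $|\Delta(t,d)-\kappa d|\le n^{1/4}$. Since $\eps$ is
arbitrary, it follows that
\begin{equation}\label{red}
\Lambda_n=L_{T_n\wedge T_n'}+\kappa|T_n-T_n'|+o_P(\sqrt n).
\end{equation}

Write $V_n=(V_n^0,V_n^1,V_n^2)$. The limit process in Proposition \ref{ip} is
continuous, so $V_{T_n}$ and $V_{T_n'}$ both equal $V_{t_n}+o_P(\sqrt n)$. As
$N_{T_n}=N'_{T_n'}=n$, this gives
\begin{gather*}
T_n=\frac{n-V^1_{t_n}}{\alpha}+o_P(\sqrt n),\qquad
T_n'=\frac{n-V^2_{t_n}}{\alpha}+o_P(\sqrt n),\\
L_{T_n\wedge T_n'}=V^0_{t_n}+\frac\ga2(T_n+T_n')-\frac\ga2|T_n-T_n'|+o_P(\sqrt n).
\end{gather*}
Substituting into \eqref{red} we find that
$$
\Lambda_n-\frac{\ga n}{\alpha}
=V^0_{t_n}-\frac{\ga}{2\alpha}(V^1_{t_n}+V^2_{t_n})
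-\frac{\ga-2\kappa}{2\alpha}\,|V^1_{t_n}-V^2_{t_n}|+o_P(\sqrt n).
$$
The vectors $V_{t_n}/\sqrt{t_n}$ converge in law to a centered Gaussian vector
$(Z_0,Z_1,Z_2)$ with covariance $Q$, and $\Var(Z_1-Z_2)=\delta$. This proves
\eqref{limit}, with
$$
U:=\frac1{\sqrt\alpha}\Big(Z_0-\frac{\ga}{2\alpha}(Z_1+Z_2)\Big),\qquad
U':=\frac{Z_1-Z_2}{\sqrt\delta}.
$$
By \eqref{kap} we have $\tau>0$. If $\mu$ is symmetric, then $Q$ is invariant under
the exchange of $Z_1$ and $Z_2$. Then $U$ and $U'$ are uncorrelated, hence
independent.

By L2), $|\Lambda_n-L_{t_n}|\le|T_n-t_n|+|T_n'-t_n|$. Together with Proposition
\ref{ip}, this shows that the left hand side of \eqref{limit} is bounded in every
$L^q$. So all moments converge.

Finally, write $U=bU'+U''$, where $U''$ is Gaussian and independent of $U'$, and let
$m_1:=\bbE|U'|=\sqrt{2/\pi}$. Since $\bbE|U'|^3=2m_1$, the third cumulant of
$U-\tau|U'|$ equals
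$$
\bbE\big[bU'-\tau(|U'|-m_1)\big]^3
=-3b^2\tau m_1-\tau^3m_1\Big(\frac4\pi-1\Big)<0 .
$$
This completes the proof of Theorem \ref{main}. \qed

\section{Applications}\label{appl}

The true alignment gives $\ga\ge\bbE s(\xi_0,\eta_0)$. Also
$G(k,m)\le\ga_*\max\{k,m\}$, so $\ga_0\le\ga_*\max\{\alpha,\alpha'\}$. Therefore H2)
follows from
\begin{equation}\label{suff}
\bbE s(\xi_0,\eta_0)>\ga_*\max\{\alpha,\alpha'\}.
\end{equation}
For the LCS and the uniform law on $k$ letters, $\ga_*$ is the Chv\'atal--Sankoff
constant, which we denote by $\ga_{*,k}$. It is known that $\ga_{*,2}\le0.826280$
(see \cite{Lu}), that $\ga_{*,4}<0.73$ (see \cite[Table 1]{LMV}), and that
$\ga_{*,k}\sim2/\sqrt k$ as $k\to\infty$ (see \cite{KLM}).

\subsection{Longest common subsequences of words with a common ancestor}
In the model of \cite{LMV} the ancestor is an i.i.d. sequence of letters. Each of its
letters has two descendants, obtained independently by the same mutation kernel. Each
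descendant is then kept with probability $\varrho$, and otherwise replaced by a
blank. Assume that the law $p$ of a descendant charges every letter, and let $\omega$
be the probability that the two descendants agree before the deletions. Let $s$ be
the LCS score.

\begin{thm}\label{anc}
Suppose that $\ga_*<\varrho\omega<1$. Then parts 1) and 2) of Theorem \ref{main} hold
for the descendants of $n$ ancestral letters. If $\varrho<1$, then the length
$\Lambda_n$ of the LCS of the first $n$ letters of the two sequences satisfies
$$
\frac{\Lambda_n-\ga n/\varrho}{\sqrt n}\Longrightarrow\sigma_1U_1-\tau|U_2|,
\qquad \tau\ge(\varrho\omega-\ga_*)\sqrt{\frac{1-\varrho}{2}},
$$
where $\sigma_1\ge0$ and $U_1,U_2$ are independent standard normal variables.
\end{thm}

\begin{proof}
The law $\mu$ is symmetric, so H1) holds. By Jensen's inequality
$\mu(a,a)\ge\varrho^2p(a)^2$, and $\varrho\omega<1$ gives the other half of H0). We
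have $\alpha=\alpha'=\varrho$, $\delta=2\varrho(1-\varrho)$ and
$\bbE s(\xi_0,\eta_0)=\varrho^2\omega$, so \eqref{suff} holds. The bound on $\tau$
follows from $\ga-2\kappa\ge\ga-\ga_0\ge\varrho^2\omega-\varrho\ga_*$.
\end{proof}

For uniform $p$ the theorem covers $0.83\le\varrho\omega<1$ on two letters, and
$0.73\le\varrho\omega<1$ on four. It covers any fixed value of $\varrho\omega$ in
$(0,1)$ once the alphabet is large. The example in the introduction is the binary
case with $\omega=1$.

\subsection{The edit distance}
Let $s(a,b)=1/2$ for distinct letters $a,b$. The Levenshtein distance between words
$x,y$ without blanks is then $|x|+|y|-2L(x,y)$. Suppose that a column is a deletion,
an insertion or a substitution with probabilities $p_d,p_i,p_s$, and a pair of equal
letters otherwise. Within each of these four types the column is uniformly
distributed, and the alphabet has $k$ letters.

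\begin{thm}
Suppose that $0<2p_d+2p_i+p_s<1-\ga_{*,k}$. Then the edit distance between the words
spelled by the first $n$ columns has variance asymptotic to a positive multiple of
$n$, and it is asymptotically normal. If $p_d=p_i>0$, then the edit distance between
$X_1\ldots X_n$ and $Y_1\ldots Y_n$, centered and divided by $\sqrt n$, converges in
law to a variable with a strictly positive third cumulant.
\end{thm}

\begin{proof}
Hypotheses H0) and H1) are clear. We have
$\bbE s(\xi_0,\eta_0)=1-p_d-p_i-p_s/2$ and $\ga_*\le(1+\ga_{*,k})/2$, so
\eqref{suff} holds. The first distance equals $-2S_n$ with $\lambda=1/2$, and the
second equals $2n-2\Lambda_n$. It remains to apply Theorem \ref{main}.
\end{proof}

Other linear gap penalties are treated in the same way. Consider the score with
match reward $m\ge0$, mismatch reward $m'<m$ and gap penalty $g\ge0$, where
$m+2g>0$. It equals $(m+2g)S_n$ for $\lambda=g/(m+2g)$ and
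$s(a,b)=(m'+2g)^+/(m+2g)$, $a\ne b$.

\appendix
\section{Proof of the estimate for paths far from the diagonal}\label{app}

\begin{proof}[Proof of Lemma \ref{far}]
Choose $K$ so that $2K^{-1}\log(K+1)\le\eps^2/8$. A path in $[a,b]\times[a,b']$ has
at most $n$ steps. Cut it into pieces of $K$ steps, the last of which may be shorter.
The endpoints $(i_0,j_0),\ldots,(i_k,j_k)$ of the pieces form its \emph{skeleton},
and $k\le n/K+1$. The number of possible skeletons is at most
$$
(n+1)^2(K+1)^{2(n/K+1)}\le Ce^{\eps^2n/4}.
$$

Put $I_l:=(i_{l-1},i_l]$ and $J_l:=(j_{l-1},j_l]$. The score of the path is at most
$$
\Theta:=\sum_{l=1}^kL(\xi_{I_l},\eta_{J_l}).
$$
Suppose that $|j-i|\ge K$ along the path. Then the left endpoints of $I_l$ and $J_l$
are at least $K$ apart, and both intervals have length at most $K$. So $I_l$ and
$J_l$ are disjoint, and $\xi_{I_l}$, $\eta_{J_l}$ are independent under $\bbP^\cM$.
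For each fixed skeleton with this property, L1) and L2) give
$$
\bbE^\cM\Theta=\sum_{l=1}^k\bbE^\cM L(\xi_{I_l},\tilde\eta_{J_l})
\le\Gamma^\cM(a;b,b').
$$
Different terms of $\Theta$ need not be independent. However, $\Theta$ depends on at
most $n$ columns and uses each symbol at most once. So \eqref{mcd} yields
$$
\bbP^\cM\big[\Theta>\Gamma^\cM(a;b,b')+\eps n\big]\le e^{-\eps^2n/2}.
$$
Summing over the skeletons proves the lemma with $c=\eps^2/4$.
\end{proof}

\end{document}
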